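\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\up{\uparrow}
\def\dn{\downarrow}

\title{Isospin Sum Rules for CP Asymmetries at Any Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The QCD penguin amplitude cancels in a well-known sum of four $B\to K\pi$ CP
rate differences. We find all linear sum rules with this property for $b\to s$
decays to any number of hadrons of isospin at most one, prove that the list is
complete, and give the remainders exactly. Among the decays $B\to K+n\pi$,
exactly one sum rule needs no flavor tagging. It relates $B^0\to K^+\pi^-\pi^0$
to $B^+\to K^0\pi^+\pi^0$ point by point in the Dalitz plot, without a resonance
model.
\end{abstract}

\section{Introduction}

Penguin amplitudes dominate charmless $b\to s$ decays and are hard to calculate.
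Observables from which they cancel are therefore valuable. Rosner's survey of
flavor physics \cite{Rosner} singles out, as a test for new physics with
$\Delta I=1$, the sum rule of Gronau \cite{Gronau} (see also \cite{early}):
\beq\label{eq:kpi}
\Delta(K^+\pi^-)+\Delta(K^0\pi^+)\simeq2\Delta(K^+\pi^0)+2\Delta(K^0\pi^0)~,
\qquad \Delta(f)\equiv\Gamma(\bar B\to\bar f)-\Gamma(B\to f)~.
\eeq
Every term containing an isoscalar amplitude drops out of this relation.

The test is limited by $B^0\to K^0\pi^0$, whose flavor must be tagged. Belle~II
finds $I_{K\pi}=-0.03\pm0.13\pm0.04$ for the normalized difference of the two
sides \cite{BelleKpi}. The rule also applies to $K^*\pi$ and $K\rho$ \cite{GPZ},
and Belle~II has now measured $I_{K^*\pi}=0.50\pm0.34\pm0.11$ \cite{BelleKst}.
That measurement avoids tagging, but the $K^*$ must be extracted from isobar
fits with eight and twelve components.

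Here we determine all sum rules of this type. The way to construct them is old.
Shmushkevich observed that an isospin-conserving process populates the members
of each multiplet equally \cite{Shm}. His method has been reported to give, as a
rule, all linear relations in the reactions to which it was applied \cite{PMS},
and the relations for inclusive distributions have been classified \cite{RS}.
Recently it was used to obtain second-order U-spin sum rules in charm decays
\cite{GGPS}.

Our main result is the converse for exclusive decays of arbitrary multiplicity:
apart from one selection rule, no other sum rules exist. We know of no earlier
proof. The classification leads to a tagging-free rule for $B\to K\pi\pi$, which
we have not seen stated before and which contains the $K^*\pi$ rule as a limit.
Isospin is taken to be exact unless we say otherwise. Only
Sec.~\ref{sec:phases} makes a dynamical assumption.

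\section{Sum rules}\label{sec:rules}

At dimension six, with or without new physics, the $b\to s$ Hamiltonian is the
sum of an isoscalar and the neutral member of an isovector. Consider a decay
with all momenta and helicities fixed. The momenta are taken to be distinct, so
they label identical particles. Cross the decaying hadron into the final state.
The process then involves $d$ isospin doublets ($B,K,N,\Xi,\ldots$), $n$
triplets ($\pi,\Sigma,\ldots$), and any number of singlets. The number $d$ is
even, and $d\ge2$ for $B^+$ and $B^0$ decays.

A {\it configuration} $m$ is a list of $I_3$ values which add to zero. The
amplitudes $A(m)$ form a vector in the product of the multiplets. By the
Wigner--Eckart theorem,
\beq
A=A_0+A_1~,
\eeq
where $A_I$ has total isospin $I$ and $I_3=0$. Isospin places no other
restriction on $A$. The QCD penguins belong to $A_0$. Up to a common phase-space
factor, the rates are $\Gamma(m)=|A(m)|^2$.

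We call a real weight $w(m)$ a {\it sum rule} if $R_w=\sum_m w(m)\Gamma(m)$ is
independent of $A_0$ for every $A_1$. Regarding $w$ as a diagonal operator, this
means
\beq\label{eq:def}
\langle A_0'|w|A_0\rangle=0~,\qquad\langle A_0|w|A_1\rangle=0
\qquad\mbox{for all }A_0,A_0',A_1~.
\eeq
With bars denoting the CP-conjugate process, one then has
\beq\label{eq:cp}
\sum_m w(m)\Delta(m)=\langle\bar A_1|w|\bar A_1\rangle-\langle A_1|w|A_1\rangle~.
\eeq

Asking for the cancellation only in CP differences gives no further rules. A
penguin $P$ and a tree amplitude $Te^{i\gamma}$ contribute
$4\sin\gamma\,{\rm Im}\langle P|w|T\rangle$ to $\sum w\Delta$. Since $T$ has
arbitrary $I=0$ and $I=1$ parts, this vanishes identically only if
(\ref{eq:def}) holds. Integrating over phase space gives no further rules
either, because isospin does not relate different sets of momenta.

For triplet $k$, define
\beq
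q_k=2-3m_k^2=\begin{cases}\ \ 2&\mbox{if it is neutral,}\\
-1&\mbox{if it is charged.}\end{cases}
\eeq
For $d=0$, let $z(m)$ be 1 when all triplets are neutral and 0 otherwise.

\medskip\noindent{\bf Theorem.} {\it The sum rules are precisely the weights
\beq\label{eq:thm}
w=\sum_{k=1}^n\alpha_kq_k~,
\eeq
except that a multiple of $z$ may be added when $d=0$ and $n$ is odd. For
$d\ge2$ there are exactly $n$ independent sum rules.}

\medskip
The coefficients $\alpha_k$ may be arbitrary functions of the momenta.
Equation~(\ref{eq:kpi}) is the case $d=2$, $n=1$. Other examples are listed in
Table~\ref{tab:ex}.

\begin{table}[h]
\caption{Number of independent sum rules at fixed momenta.\label{tab:ex}}
\begin{center}
\begin{tabular}{l c c c}\hline\hline
Decays & $d$ & $n$ & Sum rules\\ \hline
$B\to K\bar KK$, $B\to KN\bar N$ & 4 & 0 & 0\\
$B\to K\pi$, $B_s\to K\bar K\pi$ & 2 & 1 & 1\\
$B\to K\pi\pi$, $\Lambda_b\to N\bar K\pi\pi$ & 2 & 2 & 2\\
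$B\to K\pi\pi\pi$ & 2 & 3 & 3\\
$\Lambda_b\to\Lambda\pi\pi\pi$ & 0 & 3 & 3\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

It is easy to see that these weights are sum rules. Each $q_k$ is a component of
a rank-two isotensor, so it cannot connect $I=0$ with $I\le1$. For $z$, use the
isospin reflection $e^{i\pi I_2}$ \cite{GRrefl}. It sends $m\to-m$ and
multiplies $A_I$ by $(-1)^I$. It multiplies the state of $n$ neutral triplets by
$(-1)^n$, so $zA_0=0$ for odd $n$.

The reflection also shows that a weight even under $m\to-m$ obeys the second
condition in (\ref{eq:def}) automatically, while an odd weight obeys the first.
Hence the even and odd parts of a sum rule are separately sum rules.

The $q_k$ are linearly independent unless $(d,n)=(0,2)$. To see this, suppose
$\sum\alpha_kq_k=0$. For $d\ge2$, compare a configuration with no charged
triplet to one in which only $k$ is charged. This gives $\alpha_k=0$. For $d=0$,
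charging only $i$ and $j$ gives $\alpha_i+\alpha_j=0$, which forces $\alpha=0$
when $n\ge3$. The case $n=1$ is trivial.

\section{Completeness}

Completeness is not a general property of isospin. Three $I=2$ multiplets, for
example, have ten reflection classes of configurations and one isoscalar
amplitude. They therefore have nine even sum rules, while equal populations
supply at most six. For doublets and triplets we use induction on the number of
particles.

\subsection{Merging two particles}

Couple two multiplets to a definite isospin and treat them as one particle. This
embeds the smaller system in the larger one and preserves total isospin. The
restriction of $w$ is again diagonal, and is its average with squared
Clebsch--Gordan coefficients. By (\ref{eq:def}), {\it merging turns a sum rule
into a sum rule}. Mergers of disjoint pairs commute, and all mergers preserve
evenness or oddness under reflection.

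We need three mergers. The arguments of the untouched particles are suppressed:
\begin{align}
\mbox{doublets }a,b\to\mbox{singlet:}\quad
&w^{ab}=\tfrac12[w(\up,\dn)+w(\dn,\up)]~;\label{eq:m1}\\
\mbox{doublet }a,\mbox{ triplet }j\to\mbox{doublet:}\quad
&w^{aj}(\up)=\tfrac13w(\up,0)+\tfrac23w(\dn,+)~,\nonumber\\
&w^{aj}(\dn)=\tfrac13w(\dn,0)+\tfrac23w(\up,-)~;\label{eq:m2}\\
\mbox{triplets }i,j\to\mbox{triplet }\rho:\quad
&w^{ij}(\pm)=\tfrac12[w(\pm,0)+w(0,\pm)]~,\nonumber\\
&w^{ij}(0)=\tfrac12[w(+,-)+w(-,+)]~.\label{eq:m3}
\end{align}
The merger (\ref{eq:m2}) sends $q_j$ to zero. The merger (\ref{eq:m3}) sends
each of $q_i$ and $q_j$ to $-q_\rho/2$, and sends $z$ to zero. The other $q_k$
are unchanged.

\subsection{Decays with doublets}

First let $n=0$. For $d=2$, the vectors $A_0$ and $A_1$ span the whole $I_3=0$
space, so $wA_0=0$ and hence $w=0$. For $d\ge4$, all $w^{ab}$ vanish by
induction on $d$. Thus $w$ changes sign whenever an $\up$ is exchanged with a
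$\dn$. In any configuration, choose three positions holding $\up,\up,\dn$. The
three placements of the $\dn$ give three pairwise opposite values of $w$, so all
of them vanish.

For $n\ge1$ we use the following fact.

\medskip\noindent{\bf Lemma 1.} {\it Let $d\ge2$, and let $w$ be a sum rule with
$w^{aj}=0$ for all $a,j$. Then $w\propto q_1$ if $n=1$, and $w=0$ if $n\ge2$.}

\medskip\noindent{\it Proof.} By (\ref{eq:m2}), the ratio $w/\prod_kq_k$ is
unchanged by the moves
\[
(\dn,+)\leftrightarrow(\up,0)~,\qquad(\up,-)\leftrightarrow(\dn,0)~.
\]
These moves connect all configurations. Indeed, suppose a $+$ is present and no
move neutralizes any triplet. Then all doublets are $\up$, so no $-$ can be
present, and the total $I_3$ is positive. This is impossible, and the same
argument applies to a $-$. We can therefore make all triplets neutral. The
sequence $(\up,\dn,0)\to(\dn,\dn,+)\to(\dn,\up,0)$ then rearranges the doublets
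at will. Hence $w$ is a constant times $\prod_kq_k$.

For $n\ge2$, take $A_0$ to be a product of singlets. Pair the doublets and pair
the triplets, using one group of three triplets if $n$ is odd. The mean of
$q_iq_j$ in a pair singlet is $(4+1+1)/3=2$. The singlet of three triplets
contains only permutations of $(+,0,-)$, on which $q_iq_jq_k=2$. Thus
$\langle A_0|\prod_kq_k|A_0\rangle\ne0$, and the constant must be zero.
\hfill$\square$

\medskip
For $n=1$, every $w^{aj}$ is a sum rule with no triplets and so vanishes.
Lemma~1 then proves the theorem in this case.

Now let $n\ge2$ and $(d,n)\ne(2,3)$. By induction,
\beq
w^{aj}=\sum_{k\ne j}\alpha_k^{aj}q_k~.
\eeq
We show that $\alpha_k^{aj}$ depends only on $k$.

Two doublets $a,b$ and a triplet $j$ form just one singlet. Merging $a$ with
$j$, and then the result with $b$ into a singlet, is therefore symmetric in $a$
and $b$. So $\sum_{k\ne j}(\alpha_k^{aj}-\alpha_k^{bj})q_k=0$ in the system with
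$d-2$ doublets and $n-1$ triplets. That system is not $(0,2)$, and independence
of the $q_k$ gives $\alpha_k^{aj}=\alpha_k^{bj}$.

Next, for $a\ne b$ and $j\ne l$, the mergers $aj$ and $bl$ commute. This gives
$\alpha_k^{aj}=\alpha_k^{bl}$ for $k\ne j,l$. The two equalities imply
$\alpha_k^{aj}=\alpha_k$. Lemma~1, applied to $w-\sum\alpha_kq_k$, now yields
(\ref{eq:thm}).

There remains $(d,n)=(2,3)$, which is $B\to K\pi\pi\pi$. The mergers
(\ref{eq:m2}) of an odd sum rule are odd sum rules with $n=2$, and hence zero.
By Lemma~1 there are no odd sum rules. We count the even ones directly. With
pion isospin vectors $e_k$, the general isoscalar amplitude is
\beq
\chi_K^\dagger\Big[\sum_{\rm cyclic}x_i\,(\sigma\cdot e_i)(e_j\cdot e_k)
+iy\,e_1\cdot(e_2\times e_3)\Big]\chi_B~.
\eeq
The 26 configurations form 13 reflection pairs, whose rates are
\beq
2|x_i+x_j|^2~,\qquad|x_i\pm y|^2~,\qquad2|x_i|^2~,\qquad|x_1+x_2+x_3|^2
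\eeq
for zero, one, two and three neutral pions. They span the ten independent forms
$|x_i|^2$, ${\rm Re}\,x_i^*x_j$, ${\rm Re}\,x_i^*y$ and $|y|^2$. There are thus
$13-10=3$ even sum rules, and $q_1,q_2,q_3$ are a basis. This completes the
induction for $d\ge2$.

\subsection{Decays without doublets}

The cases $n=0,1$ have a single configuration and are immediate. For $n=2$,
Eq.~(\ref{eq:def}) reads $w(+,-)=w(-,+)=-w(0,0)/2$, so $w\propto q_1$.

For $n=3$ the singlet is totally antisymmetric. The first condition in
(\ref{eq:def}) says that $w$ sums to zero over the six permutations of
$(+,0,-)$. In the second, take $A_1$ with triplet $k$ neutral and the other two
in a singlet. This gives $w(0_k,+,-)=w(0_k,-,+)$ for each $k$. Four independent
conditions on seven values leave only the three $q_k$.

\medskip\noindent{\bf Lemma 2.} {\it Let $d=0$ and $n\ge4$. If every $w^{ij}$ is
a multiple of $z$, then so is $w$.}

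\medskip\noindent{\it Proof.} By (\ref{eq:m3}), $w$ changes sign under the
exchange of two unequal entries. The only possible exception is the exchange of
$+$ with $-$ when all other entries are zero. Any nonzero configuration contains
three entries $u,u,v$ with $u\ne v$. If it has only two charged entries, choose
these three to be $0,0,+$. The three placements of $v$ give pairwise opposite
values of $w$, so all of them vanish. \hfill$\square$

\medskip
For $n=4$, an odd sum rule has vanishing mergers, so it is zero by Lemma~2. The
19 configurations form 10 reflection classes. The isoscalar amplitude has three
coefficients $x_i$, one for each way of pairing the four vectors in scalar
products. The rates are $|x_i|^2$, $|x_i+x_j|^2$ and $|x_1+x_2+x_3|^2$, which
span six forms. The $10-6=4$ sum rules are the $q_k$.

For $n\ge5$, induction gives
\beq
w^{ij}=\sum_{h\ne i,j}\alpha_h^{ij}q_h+\beta^{ij}q_\rho+\zeta^{ij}z~.
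\eeq
Merge two disjoint pairs $ij$ and $kl$ in either order. At least three triplets
remain, so their $q$'s are independent, and
\beq\label{eq:link}
\alpha_h^{ij}=\alpha_h^{kl}\quad(h\ne i,j,k,l)~,\qquad
\beta^{ij}=-\tfrac12(\alpha_i^{kl}+\alpha_j^{kl})~.
\eeq

If $n\ge6$, any two pairs not containing $h$ are either disjoint or both
disjoint from a third such pair. Hence $\alpha_h^{ij}=\alpha_h$. Subtracting
$\sum\alpha_hq_h$ from $w$ removes all the $\alpha$'s and $\beta$'s.

If $n=5$, then $\alpha_h^{ij}$ depends only on how the four labels other than
$h$ are divided into two pairs. Let $\alpha_h$ be its average over the three
divisions, and subtract $\sum\alpha_hq_h$ from $w$. Averaging the second
relation in (\ref{eq:link}) over the three choices of $kl$ now gives
$\beta^{ij}=0$. For fixed $kl$, the three numbers $\alpha_i^{kl}$ are then
pairwise opposite, so they vanish.

In both cases Lemma~2 shows that what is left of $w$ is a multiple of $z$. For
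even $n$ the multiple is zero, because a product of pair singlets has a nonzero
all-neutral amplitude. The theorem is proved.

\section{Remainders}

Let $\Gamma_J$ be the squared norm of the part of $A_1$ in which the particles
other than triplet $k$ have total isospin $J$. The operator $q_k$ does not
change $J$. The probability that $k$ is neutral is
$|\langle1\,0;J\,0|1\,0\rangle|^2=1,\,0,\,2/5$ for $J=0,1,2$. Writing $R_k$ for
$R_{q_k}$, we obtain
\beq\label{eq:rem}
R_k=2\Gamma_0-\Gamma_1+\tfrac15\Gamma_2~,\qquad
-\|A_1\|^2\le R_k\le2\|A_1\|^2~.
\eeq

In the Standard Model (SM), $A_1=Te^{i\gamma}+E$, where $T$ and $E$ are the
isovector tree and electroweak penguin amplitudes. Equations (\ref{eq:cp}) and
(\ref{eq:rem}) give
\beq\label{eq:bound}
\sum_mw\,\Delta=4\sin\gamma\,{\rm Im}\langle E|w|T\rangle~,\qquad
\Big|\sum_mq_k\,\Delta\Big|\le8\,|\sin\gamma|\,\|E\|\,\|T\|~.
\eeq
The constant does not grow with the multiplicity. For $d\ge2$ it is attained
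when $T$ has $J=0$ and $E\propto iT$ with a real coefficient.

Could some choice of weight remove the remainder too? For $d\ge2$ it cannot. Take
$A_1$ of unit norm with triplet $k$ neutral and all other particles in a
singlet. The weight (\ref{eq:thm}) then gives $R_w=2\alpha_k$, so only $w=0$ has
no remainder.

The SM relation between tree and electroweak penguin operators \cite{NR} does not
change this conclusion. Neglect $c_7$ and $c_8$, and let $T_\pm$ be the
contributions to $T$ from the current-current operators $Q_1\pm Q_2$. That
relation reads
\beq
E=-\kappa_+T_++\kappa_-T_-~,\qquad
\kappa_\pm=-\frac32\left|\frac{V_{tb}V_{ts}}{V_{ub}V_{us}}\right|
\frac{c_9\pm c_{10}}{c_1\pm c_2}\simeq0.65~,
\eeq
with Wilson coefficients $c_i$ as in Ref.~\cite{Gronau}. Therefore
\beq
\sum_mw\,\Delta=4(\kappa_++\kappa_-)\sin\gamma\;{\rm Im}\langle T_-|w|T_+\rangle~.
\eeq
The vectors $T_+$ and $T_-$ come from two different isovector operators, and
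isospin does not relate their phases. Thus isospin alone makes no such sum rule
exact. On this point we differ from Ref.~\cite{BBJLR}, which argues that the
$K\pi$ relation is exact under isospin.

Isospin breaking enters as it does for $K\pi$ \cite{GGRR}. One insertion of
$m_d-m_u$ turns an isoscalar amplitude into an isovector one, which can be
absorbed in $A_1$. There is consequently no term of order $(m_d-m_u)\|A_0\|^2$
at any multiplicity.

\section{$B\to K\pi\pi$}

\subsection{A sum rule without tagging}

Which modes must be measured to test a sum rule for $B\to K+n\pi$? We say that a
rule {\it uses} a mode if $w\ne0$ for some assignment of its pions to the
momenta. The modes that need a flavor tag are $B^0\to K^0+{\rm pions}$.

\medskip\noindent{\bf Corollary.} {\it Every nonzero sum rule for $B\to K+n\pi$
uses a mode with a $\pi^0$, and for $n\ge3$ it uses a mode with at least two. Up
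to normalization, the only one that uses no tagged mode is $w=q_1-q_2$ with
$n=2$.}

\medskip\noindent{\it Proof.} If $Z$ is the set of neutral pions, the theorem
gives $w=3\sum_{k\in Z}\alpha_k-\sum_k\alpha_k$. If $\sum\alpha_k\ne0$, the rule
uses $B^0\to K^0+n\pi^0$. If $\sum\alpha_k=0$, then $n\ge2$ and the $\alpha_k$
are not all equal. In that case $w$ is not constant on the sets $Z$ of any given
size between 1 and $n-1$, so all those modes are used. For $n\ge3$ they include
modes with $n-1$ neutral pions, and also the tagged mode
$B^0\to K^0\pi^+\pi^-+(n-2)\pi^0$. For $n=2$, only the modes with exactly one
$\pi^0$ are used, and they are self-tagging. \hfill$\square$

\medskip
To write this rule out, let $x=m^2(K\pi^\pm)$ and $y=m^2(K\pi^0)$. Denote by
$\Delta_0(x,y)$ and $\Delta_+(x,y)$ the CP differences of the Dalitz densities
$d\Gamma/dx\,dy$ for $B^0\to K^+\pi^-\pi^0$ and $B^+\to K^0\pi^+\pi^0$. Then
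\beq\label{eq:two}
\boxed{\;\Delta_0(x,y)+\Delta_+(x,y)\simeq\Delta_0(y,x)+\Delta_+(y,x)\;}
\eeq
with no contribution from any isoscalar amplitude to the difference of the two
sides.

The standard isospin decomposition \cite{LNQS,GRppp} provides a direct check.
The isoscalar amplitude $P$ has $I(\pi\pi)=1$ and is odd under
$x\leftrightarrow y$. The isovector amplitude has an odd part $U$ and an even
part $D$. The two decays are reflections of each other, so with a suitable phase
convention
\beq
A(K^+\pi^-\pi^0)=P+U+D~,\qquad A(K^0\pi^+\pi^0)=P-U-D~.
\eeq
The two densities add up to $2|P|^2+2|U+D|^2$. The left side of (\ref{eq:two})
minus the right side is therefore exactly
\beq
8\,{\rm Re}(\bar U^*\bar D-U^*D)~.
\eeq

Suppose that the $K^*$ alone contributed in a band of $x$. It decays to
$K\pi^\pm$ and $K\pi^0$ with fractions $2/3$ and $1/3$, so integrating
(\ref{eq:two}) over the band would give
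\beq
2\Delta(K^{*0}\pi^0)+2\Delta(K^{*+}\pi^0)\simeq
\Delta(K^{*+}\pi^-)+\Delta(K^{*0}\pi^+)~.
\eeq
This is the rule of Refs.~\cite{GPZ,BelleKst}. Equation (\ref{eq:two}) shows
that the $K^*$ need not be isolated. The penguin cancels just as well when the
$K\pi$ S wave, the $\rho$ bands, nonresonant terms and all their interferences
are included. It does so in every pair of mirror bins.

The rule is also protected against a false overall charge asymmetry $\epsilon$ in
either decay, such as one from $B$ production. In (\ref{eq:kpi}) this causes an
error of order $\epsilon|P|^2$. In (\ref{eq:two}) the $|P|^2$ term cancels
within each sample, so the error is only of order $\epsilon|P||D|$.

\subsection{Strong phases}\label{sec:phases}

The remainder of (\ref{eq:kpi}) has an additional suppression: it vanishes at
leading order in $\alpha_s$ and $1/m_b$ \cite{Gronau}. One might expect the
large $K\pi$ scattering phases to spoil this for (\ref{eq:two}). We now show
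that they cancel in a suitable integral.

Let pion 1 be energetic, and let the kaon and pion 2 form a system $X$ whose
mass lies in the elastic region. In this subsection we {\it assume} that the
isovector amplitudes come from left-handed operators and obey leading-order
factorization \cite{KMV}. Nothing is assumed about the penguin.

There are then two contributions. In $t$ a current emits $X$, and in $c$ a
current emits a $\pi^0$. In both, $X$ has $I=1/2$, so $R_2=0$. The four
$B\to X\pi$ amplitudes have the same form as those for $B\to K\pi$
\cite{Rosner}, and
\beq
R_1-R_2=|p+t+c|^2+|p-c|^2-|p+t|^2-|p|^2=2|c|^2+2\,{\rm Re}(t^*c)\equiv R~.
\eeq
Watson's theorem \cite{Watson} fixes the strong phases:
\beq
t=e^{i\phi_t}\sum_\ell t_\ell\,e^{i\delta_\ell}P_\ell(\cos\theta)~,\qquad
c=e^{i\phi_c}\sum_\ell c_\ell\,e^{i\delta_\ell}P_\ell(\cos\theta)~.
\eeq
Here $t_\ell$ and $c_\ell$ are real functions of $m_X$, the $\delta_\ell$ are
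the $I=1/2$ phase shifts, and $\theta$ is the helicity angle of $X$. The weak
phases $\phi_{t,c}$ change sign under CP. With $\psi=\phi_c-\phi_t$,
\beq\label{eq:lo}
\bar R-R=4\sin\psi\sum_{\ell,\ell'}t_\ell\,c_{\ell'}
\sin(\delta_{\ell'}-\delta_\ell)\,P_\ell P_{\ell'}~.
\eeq
This integrates to zero over $\cos\theta$, however large the phase shifts are.
Since $y$ is linear in $\cos\theta$ at fixed $x=m_X^2$, the rule (\ref{eq:two})
integrated over $y$ has no remainder at this order.

The angular dependence holds information that (\ref{eq:kpi}) lacks. At leading
order the $K\pi$ rule is satisfied for every $\psi$, so a new weak phase can
violate it only with the help of a further strong phase \cite{Baek}. In
(\ref{eq:lo}) the measured $K\pi$ phases play that role. Keep S and P waves, put
$\delta=\delta_0-\delta_1$, and write
\beq
\tfrac12(\bar R+R)=r_0+r_1\cos\delta\cos\theta+r_2\cos^2\theta~,\qquad
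\tfrac12(\bar R-R)=r'\sin\delta\cos\theta~.
\eeq
With $u_\ell=c_\ell+t_\ell\cos\psi$, the coefficients are
\[
r_0=2c_0u_0~,\quad r_1=2(c_0u_1+c_1u_0)~,\quad r_2=2c_1u_1~,\quad
r'=2(c_0t_1-c_1t_0)\sin\psi~.
\]
It follows that $r_1^2-4r_0r_2=4(c_0t_1-c_1t_0)^2\cos^2\psi$. Provided
$\sin2\delta\ne0$ and $c_0t_1\ne c_1t_0$,
\beq\label{eq:psi}
\tan^2\psi=\frac{r'^{\,2}}{r_1^2-4r_0r_2}~.
\eeq
The relative weak phase of the two isovector amplitudes is thus fixed, up to
discrete ambiguities, without form factors, flavor SU(3), or a model of the
penguin. We have not calculated the corrections to (\ref{eq:lo}) and
(\ref{eq:psi}). A large complex color-suppressed amplitude would make them
important.

\section{Looking forward}

Equation (\ref{eq:two}) can be tested with the two samples already selected in
Ref.~\cite{BelleKst}. Charm vetoes must be applied to both samples symmetrically
in $x$ and $y$, and pion efficiencies must be corrected. Bins should contain the
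whole $K^*$ peak, where the 4~MeV splitting of $K^{*0}$ and $K^{*+}$ enhances
local isospin breaking.

For LHCb, the theorem shows that no linear sum rule exists for $B\to K\bar KK$,
or among the $B\to K+n\pi$ modes without neutral pions. It does provide two
rules within the single mode $\Lambda_b\to\Lambda\pi^+\pi^-\pi^0$, namely
$q_1-q_2$ and $q_2-q_3$. Fix the three pion momenta and sum over the two
assignments of $\pi^+$ and $\pi^-$. Up to terms quadratic in $A_1$, the CP rate
difference is then the same whichever momentum the $\pi^0$ carries.

We have not estimated experimental sensitivities or the numerical SM remainders.
The latter may exceed the one in $K\pi$, since the ratio of tree to penguin
amplitudes is expected to be two to three times larger in $K^*\pi$ \cite{GPZ}.
Our classification shows that in $B^+$ and $B^0$ decays no choice of final state
or linear weight removes these remainders by isospin alone. Controlling them
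will require flavor SU(3) or a dynamical calculation.

\end{document}
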